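# Cosmological implications of $f(T,B)$ gravity: Constraints from a regular early Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

The power-law model of teleparallel gravity with a boundary term was recently fitted to late-time data with five free parameters, one of them the present slope $\eta$ of the Hubble function, and was reported to cross the phantom divide. In this work we study the same model, $f(T,B)=-T-\alpha B^\beta$, analytically. For every $\alpha>0$ and $0<\beta<1$, we prove that exactly one expanding solution has a standard radiation or matter era as $a\to0$. This fixes both $\eta$ and $H_0$ in terms of the couplings and the matter density, and reduces the five parameters to three. Every expanding solution converges to de Sitter space, so the reported late-time value $\omega_{\rm DE}\simeq-1.32$ cannot be a limit. For dust and $\beta\le1/3$, the regular solution is non-phantom until $\Omega_{\rm m}$ first falls to $1/(2-\beta)$, which excludes the phantom past suggested by DESI. For sufficiently small $\beta$ it is non-phantom up to the present, and we obtain $H(z)$, $\omega_{\rm DE}$, $\eta$ and $\alpha$ in closed form with remainder estimates. We also solve the linear dust perturbations by quadratures on all scales, and show that the effective gravitational coupling is weaker than Newton's in the same ranges. No new fit to data is performed.

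## 1 Introduction

The cosmological constant problem and the tensions between early- and late-time measurements motivate the study of gravity beyond general relativity (GR). The DESI baryon acoustic oscillation data add a further motive. Combined with other probes, they prefer a dark energy (DE) that was phantom at $z\gtrsim0.5$ and is non-phantom today [1].

Teleparallel gravity describes gravitation through torsion. Its torsion scalar $T$ differs from minus the Ricci scalar by a boundary term $B$, so the Lagrangians $f(T,B)$ contain both $f(T)$ and $f(R)$ gravity [2]. A nonlinear dependence on $B$ makes the Friedmann equation a second-order differential equation for $H(z)$. Any comparison with data must therefore decide which of its solutions to use.

Several aspects of these theories have been examined. Refs. [3–5] constrained power-law models with observations. Refs. [6, 7] developed the scalar-field form of the models linear in $T$ and studied their de Sitter and scaling solutions, including the leading behaviour in a matter era. Refs. [8, 9] analyzed critical points, and Ref. [9] found damped oscillations about de Sitter space in the additive power-law model. Ref. [10] derived the linear perturbation equations and the subhorizon effective gravitational coupling. In $f(R)$ gravity, it is known that small oscillations of the extra scalar grow toward the past, so that the initial data must be tuned [11–13].

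The closest work is that of Pati, Lohakare and Maurya [14], who fitted the power-law model to cosmic chronometer, supernova and DESI DR2 data. They treated $\eta=dH/dz|_{z=0}$ as a free parameter alongside $(H_0,\Omega_{\rm m0},\alpha,\beta)$. They obtained $\beta=0.162\pm0.078$ and reported a phantom crossing, with $\omega_{\rm DE}$ approaching about $-1.32$. The extra parameters made the Bayesian information criterion (BIC) favor $\Lambda$CDM, and perturbations were left for future work.

These studies do not determine which solutions come from a standard early Universe, or whether those solutions are phantom. We address both questions with the full nonlinear equations. Our main result turns the tuning familiar from linearized $f(R)$ gravity into an existence and uniqueness statement that assumes no closeness to GR. We then determine the equation of state (EoS) and the growth of structure on the selected solution.

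Section 2 fixes the geometric notation, Section 3 gives the action, and Section 4 reduces the background equations to a planar system. Section 5 contains the results and their proofs. Section 6 summarizes them and states their limits.

## 2 Geometric setting of teleparallel gravity

We use the signature $(-,+,+,+)$, a vanishing spin connection, and units with $8\pi G=1$. The tetrad $e^a{}_\mu$, with determinant $e$ and inverse $E_a{}^\mu$, defines

$$g_{\mu\nu}=\eta_{ab}e^a{}_\mu e^b{}_\nu,\qquad T^\lambda{}_{\mu\nu}=E_a{}^\lambda(\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu),\qquad T_\mu=T^\lambda{}_{\lambda\mu}.\tag{2.1}$$

The torsion scalar and the boundary term are

$$T=\tfrac14T^{\lambda\mu\nu}T_{\lambda\mu\nu}+\tfrac12T^{\lambda\mu\nu}T_{\mu\lambda\nu}-T^\mu T_\mu,\qquad B=\frac2e\,\partial_\mu(eT^\mu).\tag{2.2}$$

The Levi-Civita Ricci scalar is $R=-T+B$.

## 3 Teleparallel action with a boundary term

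We consider

$$S=\int\left[\tfrac12f(T,B)+L_{\rm m}\right]e\,d^4x,\qquad f(T,B)=-T+F(B).\tag{3.1}$$

Following Refs. [6, 7], we introduce

$$\phi=F_B,\qquad V=B\phi-F,\qquad dV=B\,d\phi.\tag{3.2}$$

Ref. [14] writes the power-law correction as $\alpha(-B)^\beta$. On ordinary cosmological backgrounds this is real in the opposite signature, where $T$, $B$ and the gravitational Lagrangian change sign. Its real form in our signature is

$$F(B)=-\alpha B^\beta,\qquad B>0.\tag{3.3}$$

The case $\beta=0$ is $\Lambda$CDM with $\alpha=2\Lambda$. The no-tachyon condition of Ref. [10] becomes $F_{BB}>0$.

## 4 Background cosmology in $f(T,B)$ gravity

For the spatially flat tetrad ${\rm diag}(1,a,a,a)$, one has $T=6H^2$ and $B=6(3H^2+\dot H)$. The Friedmann equations [7, 14] take the form

$$3H^2+3H\dot\phi=\rho+\tfrac12V,\qquad 2\dot H+\ddot\phi-3H\dot\phi=-(\rho+p).\tag{4.1}$$

The matter consists of dust and radiation, $\rho=\rho_{\rm m0}a^{-3}+\rho_{\rm r0}a^{-4}$, with $\rho_{\rm m0}>0$ and $\rho_{\rm r0}\ge0$. For $H>0$, the second equation follows by differentiating the first.

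Let $h=3H^2$, and let a prime denote $d/dN$ with $N=\ln a$. The expanding solutions are then the solutions of

$$h'=B-6h,\qquad \phi'=\frac{\rho+V/2}{h}-1.\tag{4.2}$$

We write

$$\Omega=\frac\rho h,\qquad\rho_{\rm DE}=h-\rho,\qquad\omega_{\rm DE}=-1-\frac{\rho_{\rm DE}'}{3\rho_{\rm DE}}.\tag{4.3}$$

## 5 Analytical study of the power-law model

In Sections 5.1–5.4 we take $\alpha>0$ and $0<\beta<1$, the range containing the fits of Ref. [14]. The other ranges are treated in Section 5.6. Put

$$u=-\phi=\alpha\beta B^{\beta-1}>0,\qquad n=\frac{\beta}{1-\beta}.$$

Then $V=\alpha(1-\beta)B^\beta=Bu/n$, with $V\propto u^{-n}$ and $B\propto u^{-n-1}$. The system (4.2) becomes

$$h'=B-6h,\qquad u'=1-\frac{\rho+V/2}{h}.\tag{5.1}$$

### 5.1 Global evolution and the late-time state

*Every solution of (5.1) exists for all real $N$. As $N\to+\infty$, it satisfies*

$$18H^2\to[3\alpha(1-\beta)]^{1/(1-\beta)},\qquad\omega_{\rm DE}\to-1.\tag{5.2}$$

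To show this, define $\mathcal K=\sqrt h+(\rho+V/2)/\sqrt h=\sqrt h\,(2-u')$. Using (5.1) and $V'=-Bu'$, we find

$$\mathcal K'=-3\sqrt h\,u'+\frac{\rho'}{\sqrt h},\qquad \big(e^{3u/2}\mathcal K\big)'=e^{3u/2}\left(-\tfrac32\sqrt h\,u'^2+\frac{\rho'}{\sqrt h}\right)\le0.\tag{5.3}$$

The first identity gives $|\mathcal K'|\le3\mathcal K$, so $\mathcal K$ is bounded on bounded intervals. This bounds $h$, $1/h$, $V$ and $|u'|$. Hence $(h,u)$ stays in a compact subset of $(0,\infty)^2$ on such intervals, and the solution is global.

For $N\ge0$, the second identity bounds $e^{3u/2}\mathcal K$, which is at least $\sqrt{2e^{3u}V}$. Since $e^{3u}V$ diverges both as $u\to0$ and as $u\to\infty$, the variable $u$ stays in a compact subset of $(0,\infty)$. The bound on $\mathcal K$ then does the same for $h$.

We apply LaSalle's invariance principle [15] to the autonomous system for $(h,u,\rho_{\rm m},\rho_{\rm r})$. On the limit set, $\rho=0$ and $u'=0$. Thus $h=V/2$ is constant there and $B=6h=3V$, which has the single solution in (5.2). Finally, $\rho_{\rm DE}$ has a positive limit while $\rho_{\rm DE}'=B-6h-\rho'\to0$, so $\omega_{\rm DE}\to-1$.

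This makes global the linear stability found in Refs. [7, 9]. It also shows that no choice of $\eta$ gives a late-time limit $\omega_{\rm DE}\simeq-1.32$.

### 5.2 The regular solution and the initial slope

We call a solution *regular* if $\Omega$ stays between two positive constants as $a\to0$. This is a weak requirement, since the constants are arbitrary and nothing is assumed about the derivatives of $H$.

*For each $(\alpha,\beta,\rho_{\rm m0},\rho_{\rm r0})$ there is exactly one regular solution. It satisfies $\Omega=1+O(\epsilon)$ as $a\to0$, where $\epsilon=\alpha\rho^{\beta-1}$.*

The proof compares a solution with a reference history by means of a relative energy, in the spirit of Ref. [16]. Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants. Note that $\epsilon'/\epsilon\ge3(1-\beta)$.

**Comparison inequality.** Let $\bar h(N)>0$ be a reference function with $\bar B=\bar h'+6\bar h>0$. Let $\bar u$ and $\bar V$ be the values of $u$ and $V$ at $\bar B$, and put

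$$\bar\Omega=\frac{\rho}{\bar h},\quad \bar b=\frac{\bar B}{\bar h},\quad\bar\lambda=\frac{\bar u'}{\bar u},\quad\bar\nu=\frac{\bar V}{2\bar h}=\frac{\bar b\bar u}{2n},\quad \mathcal D=1-\bar\Omega-\bar\nu-\bar u'.$$

The defect $\mathcal D$ vanishes exactly when the reference solves (5.1). We call the reference *admissible* if, as $N\to-\infty$,

$$\bar\Omega\to1,\quad\bar\Omega'\to0,\quad \bar u\asymp\epsilon,\quad\bar b\asymp1,\quad\bar\lambda\asymp1,\quad\int_{-\infty}|\bar b'|\,dN<\infty.\tag{5.4}$$

For a solution of (5.1), set $r=u/\bar u$ and $s=\sqrt{h/\bar h}$, and define

$$L=\bar\Omega\,\frac{(s-1)^2}{s}+\bar\nu\,W,\qquad W=\frac{r^{-n}}{s}+nr+s-(n+2).\tag{5.5}$$

The function $W$ has a positive definite Hessian and attains its minimum $0$ at $r=s=1$. With subscripts denoting partial derivatives, (5.1) is equivalent to

$$r'=\frac{L_s+\mathcal D}{\bar u}-\bar\lambda(r-1),\qquad s'=\frac{\bar b}{2}\left(\frac{r^{-n-1}}{s}-s\right)=-\frac{L_r}{\bar u}-\frac{\bar b}{2}(s-1).\tag{5.6}$$

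We differentiate $L$ using $\bar\nu'/\bar\nu=\bar\lambda+\bar b'/\bar b$ and the identity

$$W-(r-1)W_r=\frac{(s-1)^2-K(r)}{s},\qquad K(r)=1-(n+1)r^{-n}+nr^{-n-1}.$$

The terms $L_rL_s/\bar u$ cancel, leaving

$$\begin{aligned}L'={}&\frac{\bar b'}{\bar b}\,\bar\nu W+\frac{L_r\mathcal D}{\bar u}-\frac{(s-1)^2}{s}\left[\frac{\bar b}{2}(\bar\Omega+\bar\nu)\Big(1+\frac1s\Big)-\bar\Omega'-\bar\lambda\bar\nu\right]\\&-\frac{\bar\nu}{s}\left[\bar\lambda K(r)+\frac{\bar b}{2s}(s-1)(1-r^{-n})\right].\end{aligned}\tag{5.7}$$

Since $K(1)=0$ and $dK/dr=n(n+1)r^{-n-2}(r-1)$, the function $K$ is positive apart from a quadratic zero at $r=1$. It tends to $1$ as $r\to\infty$ and grows as $nr^{-n-1}$ as $r\to0$.

Suppose that $s$ stays in a compact subset of $(0,\infty)$. For every $\delta>0$ there is then a constant $C_\delta$ with

$$|s-1|\,|1-r^{-n}|\le\delta K(r)+C_\delta(s-1)^2\qquad\text{for all }r>0.$$

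For $r$ below a small $r_0$, this holds because $r^{-n}/K\to0$. For $r\ge r_0$, it follows from $(1-r^{-n})^2\le CK$ and Young's inequality.

For an admissible reference, the second line of (5.7) is therefore at most $C\bar\nu(s-1)^2$, and $\bar\nu\to0$. Hence there are $N_1$ and $c>0$ such that

$$L'\le\frac{|\bar b'|}{\bar b}L-c(s-1)^2+\frac{L_r\mathcal D}{\bar u}\qquad(N\le N_1).\tag{5.8}$$

**Existence.** Define approximate solutions by

$$h_0=\rho,\qquad B_j=h_j'+6h_j,\qquad h_{j+1}=\rho+\tfrac12V_j+h_ju_j',\tag{5.9}$$

where $u_j$ and $V_j$ are evaluated at $B_j$. Here $B_0=3\rho_{\rm m}+2\rho_{\rm r}$, so $u_0$ and $V_0/\rho$ are $O(\epsilon)$ together with all their derivatives.

A relative change $O(\epsilon^j)$ in $h_j$ and its derivatives changes $u_j$ and $V_j/\rho$ by $O(\epsilon^{j+1})$. By induction, $(h_{j+1}-h_j)/\rho$ and all its derivatives are $O(\epsilon^{j+1})$. It follows that $\bar h=h_2$ is admissible, with $\mathcal D=(h_2-h_3)/h_2=O(\epsilon^3)$.

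In the box $|r-1|,|s-1|\le\frac12$ we have

$$L\asymp(s-1)^2+\epsilon(r-1)^2,\qquad |L_r|/\bar u\le C\sqrt{L/\epsilon}.$$

Thus (5.8) gives $L'\le(|\bar b'|/\bar b)L+C\epsilon^{5/2}\sqrt L$. The solution starting from $r=s=1$ at $N_k<N_1$ therefore obeys $\sqrt L\le C\epsilon^{5/2}$, with $C$ independent of $N_k$. If $N_1$ is sufficiently negative, it stays in the box up to $N_1$.

Let $N_k\to-\infty$ and take a subsequence along which the data at $N_1$ converge. The limit is an exact solution with

$$r-1=O(\epsilon^2),\quad s-1=O(\epsilon^{5/2}),\quad r'=O(\epsilon^{3/2}),\quad s'=O(\epsilon^2),\tag{5.10}$$

where the last two estimates come from (5.6). This solution is regular. Since $B/h=\bar b\,r^{-n-1}s^{-2}$ and $u'/u=\bar\lambda+r'/r$, it is also admissible.

**Uniqueness.** Take this exact solution as the reference, so that $\mathcal D=0$, and consider any regular solution. Its $\ln s$ is bounded as $N\to-\infty$. By (5.8), the function

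$$\tilde L=L\exp\Big(-\int_{-\infty}^N|\bar b'|/\bar b\;dN\Big)$$

satisfies $\tilde L'\le-\tilde c\,(s-1)^2$ for some $\tilde c>0$.

The mean value theorem on the intervals $[-2k,-k]$ gives points $N_k\to-\infty$ at which $s'/s\to0$. By (5.6), $r^{-n-1}s^{-2}\to1$ at these points, so $r(N_k)\asymp1$ and

$$L(N_k)=\frac{(s(N_k)-1)^2}{s(N_k)}+o(1).\tag{5.11}$$

In particular $L(N_k)$ is bounded, and hence $\int_{-\infty}^{N_1}(s-1)^2dN<\infty$.

Equation (5.6) also gives the lower bound $(\ln s)'\ge-\bar b/2$. If $\ln s\ge\delta$ at some point, then $\ln s\ge\delta/2$ on a following interval whose length depends only on $\delta$. If $\ln s\le-\delta$, then $\ln s\le-\delta/2$ on a preceding interval of that length. The finite integral therefore forces $s\to1$ as $N\to-\infty$.

Now (5.11) gives $\tilde L(N_k)\to0$. Since $\tilde L$ is nonnegative and nonincreasing, it vanishes identically, and the two solutions coincide.

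**Parameter count.** With radiation neglected, Ref. [14] samples $(\alpha,\beta,\rho_{\rm m0})$ together with the two initial values $(H_0,\eta)$. Regularity determines both initial values, leaving three parameters. For every other pair $(H_0,\eta)$, the ratio $\rho/3H^2$ becomes arbitrarily large or arbitrarily small in the past.

All values $0<\Omega_{\rm m0}<1$ and $H_0>0$ remain available. Indeed, $\Omega$ runs continuously from $1$ to $0$ on the regular solution, and (5.1) is invariant under $(h,\rho,\alpha)\to(\ell h,\ell\rho,\ell^{1-\beta}\alpha)$.

### 5.3 The dark energy equation of state

From now on the matter is dust, as in Ref. [14], so that $\Omega=\Omega_{\rm m}$.

*Let $0<\beta\le1/3$. From $a=0$ until $\Omega_{\rm m}$ first reaches $1/(2-\beta)$, the regular solution satisfies*

$$-1<\omega_{\rm DE}<0,\qquad \phi'<0.\tag{5.12}$$

**An exact equation for the EoS.** We use the time $\tau=3N$ and the variables

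$$x=\frac{\rho_{\rm DE}}{\rho},\quad Y=(1+\omega_{\rm DE})x,\quad\theta=1+x,\quad g_0=1+2x,\quad g=g_0-Y.$$

The range in the statement is $0<x\le1-\beta$. Equations (4.2) and (4.3) give $x_\tau=x-Y$ and $B=3\rho g$. Define $Z=g-g_\tau=1+Y+Y_\tau$, so that $B_\tau/B=-Z/g$. The second equation in (5.1) becomes

$$\rho_{\rm DE}=V\left(\frac12+\frac{\beta\theta Z}{g^2}\right).\tag{5.13}$$

Its logarithmic derivative, with $V\propto B^\beta$, gives

$$Z_\tau=Z\left(3-\frac{g}{2\theta}-\frac Yx\right)-\frac{(2-\beta)Z^2}{g}-\frac{g^2Y}{2\beta\theta x}.$$

Substituting $Z=1+Y+Y_\tau$, we obtain

$$\frac{\theta x}{g^2}\left[Y_{\tau\tau}+\frac{2-\beta}{g}Y_\tau^2+\Gamma Y_\tau\right]=J-\frac{Y}{2\beta},\tag{5.14}$$

where, with $P=1+Y$,

$$\Gamma=-2+\frac{g}{2\theta}+\frac Yx+\frac{(4-2\beta)P}{g},\qquad J=\frac{\theta xP}{g^2}\left[3-\frac{g}{2\theta}-\frac Yx-\frac{(2-\beta)P}{g}\right].\tag{5.15}$$

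For dust, (5.9) gives $h_1=\rho+(\frac12+\beta)V_0$ with $V_0\propto a^{-3\beta}$. Together with (5.10), this shows that the regular solution has $x>0$ at early times and

$$Y=\beta x+O(x^2),\qquad Y_\tau=O(x)\qquad(x\to0).\tag{5.16}$$

Thus $\omega_{\rm DE}\to-1+\beta$ in the matter era.

**A monotone function.** Adapting the Sonin argument for linear oscillators [17], we define

$$m=\Big(\frac{g_0}{g}\Big)^{2-2\beta},\quad M=\frac{m\theta x}{g^2},\quad I=\int_0^Ym\Big(J-\frac{Y}{2\beta}\Big)dY,\quad Q=\tfrac12MY_\tau^2-I,$$

where the integral is taken at fixed $x$. Because $\partial_Y\ln M=(4-2\beta)/g$, equation (5.14) implies

$$Q_\tau=-MY_\tau^2\left[\Gamma-\tfrac12x_\tau\,\partial_x\ln M\right]-x_\tau\,\partial_xI.\tag{5.17}$$

We need three estimates in the region $0\le Y\le x\le1-\beta$.

(i) *The bracket in (5.17) is nonnegative.* Since $g\le g_0$ and $g_0^2-4\theta x=1$,

$$\partial_x\ln M=\frac{g_0}{\theta x}+\frac{4-4\beta}{g_0}-\frac{8-4\beta}{g}\le\frac{1}{\theta xg_0}.$$

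Also $0\le x_\tau\le x$, and $\Gamma$ increases with $Y$. The bracket is therefore at least

$$\Gamma|_{Y=0}-\frac{1}{2\theta g_0}=\frac{2(1-\beta-x)}{g_0}\ge0.\tag{5.18}$$

(ii) *$I<0$ at $Y=x$.* In terms of $d=(x-Y)/\theta\in[0,1)$,

$$J=\frac{1-d}{(1+d)^2}\left[d\Big(1+\frac x2\Big)+\frac{3xd}{1+d}-x\Big(\frac12-\beta\Big)\frac{1-d}{1+d}\right].$$

We drop the last term and use

$$8d(1-d)\le(1+d)^2,\qquad 12d(1-d)\le(1+2d)(1+d)^3.$$

These hold because the differences are $(1-3d)^2$ and $1-7d+21d^2+7d^3+2d^4$. They give, respectively,

$$J\le\frac18\Big(1+\frac{7x}{2}\Big)<1,\qquad J\le\frac{5x}{4}-Y.\tag{5.19}$$

For $\beta\le1/3$, the second bound yields $J-Y/(2\beta)\le\frac52(\frac x2-Y)$. The weight $m$ is strictly increasing in $Y$, so the integral over $[0,x]$ is negative.

(iii) *$\partial_xI>0$ for $Y>0$.* Eliminating $x=(g+P-2)/2$ from (5.15) gives

$$\frac{4J}{P}=2+\frac{(1+\beta)P-2}{g}-\frac{P[(3-2\beta)P+2\beta]}{g^2}+\frac{(2-\beta)P^2(2-P)}{g^3}.$$

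Since $\partial_x=2\partial_g$ at fixed $Y$, we have $\partial_xJ=P\,A(P/g)/(2g^2)$, where

$$A(\xi)=2-(1+\beta)P+2[(3-2\beta)P+2\beta]\,\xi-3(2-\beta)(2-P)\,\xi^2.$$

In our region $1\le P\le2$ and $\frac13\le P/g\le1$. The polynomial $A$ is concave, and

$$A(\tfrac13)=\tfrac23+2\beta+\tfrac13(5-8\beta)P>1,\qquad A(1)=(11-8\beta)P-10+10\beta>1.$$

Hence $\partial_xJ>1/(2g^2)$. Moreover, $J<1$ implies $Y(J-Y/2\beta)\le\beta/2$. It follows that

$$\frac1m\,\partial_x\Big[m\Big(J-\frac Y{2\beta}\Big)\Big]=\partial_xJ-\frac{4(1-\beta)Y}{g_0g}\Big(J-\frac{Y}{2\beta}\Big)>\frac{1-4\beta(1-\beta)}{2g^2}\ge0.$$

**Conclusion of the proof.** By (5.16), the regular solution starts in $0<Y<x$, and $Q\to0$ as $\tau\to-\infty$. By (i) and (iii), $Q$ strictly decreases while $0<Y<x\le1-\beta$, so it is negative. However, $Q\ge0$ at $Y=0$, and (ii) gives $Q>0$ at $Y=x$. Neither boundary can be reached, which proves $-1<\omega_{\rm DE}<0$.

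For the sign of $\phi'$, let $J_*=\min\{5x/4,\,(1+7x/2)/8\}$. By (5.19), $I\le m\beta J_*^2$. Thus $Q<0$ gives

$$Y_\tau^2<\frac{2J_*^2/3}{\theta x/g_0^2}<1.$$

For $x\le1/8$, the last step follows from $J_*\le5x/4$. On $[1/8,1]$, the convex function $(1+7x/2)^2/96$ lies below the concave function $\theta x/g_0^2$ at both endpoints, and hence throughout. Therefore $Z>0$, $B$ decreases, and $\phi'<0$.

The range $\beta\le1/3$ covers the combined-data estimate of Ref. [14] out to two standard deviations. For orientation, the values $\Omega_{\rm m0}=0.3$, $\beta=0.16$ and $\omega_{\rm DE}\approx-0.9$ place the end of the interval near $z=0.46$. The regular solution is thus non-phantom in the epoch where DESI prefers phantom behaviour.

### 5.4 Cosmological parameters for small $\beta$

*For every $\Omega_*\in(0,1)$ there are $\beta_*>0$ and $C$ with the following property. If $0<\beta<\beta_*$, then from $a=0$ until $\Omega_{\rm m}$ first reaches $\Omega_*$, the regular solution satisfies*

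$$\big|1+\omega_{\rm DE}-\beta\,w_1(\Omega_{\rm m})\big|\le C\beta^{3/2},\qquad w_1(\Omega)=\frac{\Omega\,(8-6\Omega-\Omega^2)}{(2-\Omega)^3}.\tag{5.20}$$

*Since $w_1>0$ on $[\Omega_*,1]$, there is no phantom crossing in this interval when $\beta$ is small enough.*

To prove this, put $y=Y/\beta$ and

$$y_0=2J|_{Y=\beta=0}=\frac{x(1+10x+8x^2)}{g_0^3},\quad\zeta=y-y_0,\quad\kappa=\frac{2\beta\theta x}{g_0^2},\quad E=(1+2\beta)\zeta^2+\kappa\zeta_\tau^2.$$

By (5.16), $E=O(x^3)$ as $x\to0$ at fixed $\beta$. We work on the maximal initial interval where $E\le x^2$ and $x\le1/\Omega_*-1$. The constants below depend only on $\Omega_*$. On this interval,

$$y=O(x),\qquad\beta\zeta_\tau^2=O(x),\qquad x_\tau=x[1+O(\beta)],\qquad g=g_0[1+O(\beta x)].$$

The function $J$ is smooth in $(x,Y,\beta)$. It vanishes at $x=Y=0$, where its linear part is $(\frac12+\beta)x-Y$. Since $y_0=x+O(x^2)$, this gives

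$$2J-y=-(1+2\beta)\zeta+O(\beta x^2).$$

We also have $(y_0)_\tau=O(x)$, $(y_0)_{\tau\tau}=O(x)+O(\beta)\zeta_\tau$ and $\beta y_\tau^2=O(x)$. Equation (5.14) therefore becomes

$$\kappa(\zeta_{\tau\tau}+\hat\Gamma\zeta_\tau)+(1+2\beta)\zeta=O(\beta x^2),\qquad\hat\Gamma=\Gamma|_{Y=\beta=0}+O(\beta).$$

As in (5.18), $\kappa_\tau/\kappa-2\hat\Gamma=4(x-1)/g_0+O(\beta)$. For small $\beta$ this is negative when $x\le1/2$, and hence at most $Cx$ on the whole interval. Consequently,

$$E_\tau=(\kappa_\tau-2\hat\Gamma\kappa)\zeta_\tau^2+O(\beta x^2)\zeta_\tau\le CxE+C\beta^{1/2}x^{3/2}\sqrt E.$$

Dividing by $x_\tau\ge x/2$ and applying Gronwall's inequality from $x=0$, we obtain

$$\sqrt E\le C\beta^{1/2}x^{3/2}.\tag{5.21}$$

For small $\beta$ this is strictly below $x$, so the interval extends to $\Omega_{\rm m}=\Omega_*$. Since $1+\omega_{\rm DE}=\beta(y_0+\zeta)/x$ and $y_0/x=w_1(\Omega_{\rm m})$, the estimate (5.20) follows. The bound (5.21) also gives $\zeta_\tau=O(x)$, and hence $Z=1+O(\beta)$.

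We can now integrate $d\ln\rho_{\rm DE}/dx=-Y/[x(x-Y)]$. The function

$$\mathcal G(x)=\ln\Big(1+\frac1{2x}\Big)+\frac{2(1+x)}{(1+2x)^2}$$

has derivative $-y_0/x^2$. With $x_0=(1-\Omega_{\rm m0})/\Omega_{\rm m0}$, we find on any bounded range of $z\ge0$

$$\frac{H^2}{H_0^2}=\Omega_{\rm m0}(1+z)^3+(1-\Omega_{\rm m0})\left\{1+\beta\left[\mathcal G\Big(\frac{x_0}{(1+z)^3}\Big)-\mathcal G(x_0)\right]\right\}+O(\beta^{3/2}).\tag{5.22}$$

The two parameters removed by regularity follow from (4.3) and (5.13):

$$\frac{\eta}{H_0}=1+q_0=\frac32\Big[\Omega_{\rm m0}+\beta(1-\Omega_{\rm m0})\,w_1(\Omega_{\rm m0})\Big]+O(\beta^{3/2}),\tag{5.23}$$

$$\alpha=\frac{6H_0^2(1-\Omega_{\rm m0})}{[9H_0^2(2-\Omega_{\rm m0})]^{\beta}}\left[1+\beta-\frac{2\beta\,\Omega_{\rm m0}}{(2-\Omega_{\rm m0})^2}+O(\beta^2)\right].\tag{5.24}$$

Here $q_0$ is the present deceleration parameter.

For $\Omega_{\rm m0}=0.320$ and $\beta=0.162$, the first-order terms give $\omega_{\rm DE}(0)\approx-0.93$ and $\eta/H_0\approx0.55$. The fit of Ref. [14] with these parameters has $\eta/H_0\approx0.45$. This comparison is only indicative, because we have not evaluated $\beta_*$ or $C$.

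### 5.5 Growth of matter perturbations

The derivation in this subsection holds for any $F(B)$, wherever $2H+\dot\phi\ne0$. For $V>0$ this condition is automatic, since (4.2) gives $\phi'>-1$.

We use the Newtonian-gauge equations (51), (54) and (56)–(58) of Ref. [10] with $f_T=-1$. The terms that do not contain $\phi$ or $\delta\phi$ are then those of GR. With lapse potential $\Phi$, curvature potential $\Psi$ and $\mathcal V=av$, where $v$ is the dust velocity potential, the equations read

$$\delta\rho=3H\delta\dot\phi+\Big(\frac{k^2}{a^2}-\frac B2\Big)\delta\phi-\frac{2k^2}{a^2}\Psi-3(2H+\dot\phi)\dot\Psi-6H(H+\dot\phi)\Phi,\tag{5.25}$$

$$\rho\mathcal V=\delta\dot\phi-3H\delta\phi-2\dot\Psi-(2H+\dot\phi)\Phi,\qquad H\delta\phi+\dot\phi\Psi=0,\tag{5.26}$$

$$\frac{d}{dt}\frac{\delta\rho}{\rho}=\frac{k^2}{a^2}\mathcal V+3\dot\Psi,\qquad\dot{\mathcal V}=-\Phi.\tag{5.27}$$

The second equation in (5.26) is solved by $\Psi=H\chi$ and $\delta\phi=-\dot\phi\chi$. Introduce $\sigma=\chi-\mathcal V$, so that $\dot\sigma=\dot\chi+\Phi$, and the comoving density contrast $\Delta=\delta\rho/\rho-3H\mathcal V$. Using (4.1), the remaining equations reduce to

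$$\dot\sigma=\gamma\sigma,\qquad\gamma=\frac{\rho}{2H+\dot\phi},$$

$$\rho\Delta=-\frac{k^2}{a^2}(2H+\dot\phi)\chi-3H\dot\phi\,\dot\sigma,\qquad\dot\Delta=\frac{k^2}{a^2}(\chi-\sigma)+3\frac{d}{dt}(H\sigma).$$

Eliminating $\chi$ gives

$$\dot\Delta+\gamma\Delta=-\sigma\left[\frac{k^2}{a^2}-3\dot H-\frac{6H^2\rho}{(2H+\dot\phi)^2}\right].$$

*Thus, for every $k\neq0$ and without a quasi-static approximation, the linear density contrast is*

$$\Delta=\frac1{\mathcal S}\left\{C_1+C_2\int\mathcal S^2\left[\frac{k^2}{a^2}-3\dot H-\frac{6H^2\rho}{(2H+\dot\phi)^2}\right]dt\right\},\qquad\mathcal S=\exp\int\gamma\,dt.\tag{5.28}$$

The growth factor inside the horizon is the coefficient of $k^2$, namely $D=\mathcal S^{-1}\int\mathcal S^2a^{-2}dt$. It is independent of scale. For constant $\phi$ one has $\mathcal S\propto1/H$, and $D$ reduces to Heath's integral [18].

Differentiating $\dot D+\gamma D=\mathcal S/a^2$ gives $\ddot D+2H\dot D=(\gamma^2-2H\gamma-\dot\gamma)D$. By (4.1), this is

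$$\ddot D+2H\dot D=\frac12\,\frac{G_{\rm eff}}{G}\,\rho D,\qquad\frac{G_{\rm eff}}{G}=\frac{1+2\phi'}{(1+\phi'/2)^2}.\tag{5.29}$$

The subhorizon coupling of $f(T,B)$ gravity was first derived in Ref. [10]. What we add is the exact solution (5.28) and the sign of the correction on the regular background.

Since $\phi'<0$ implies $G_{\rm eff}<G$, gravity is weaker than in GR throughout the range of (5.12). In the range of (5.20), equation (5.13) with $Z=1+O(\beta)$ gives

$$\frac{G_{\rm eff}}{G}=1-\frac{2\beta\,\Omega_{\rm m}(1-\Omega_{\rm m})}{(2-\Omega_{\rm m})^2}\,[1+O(\beta)].\tag{5.30}$$

### 5.6 The remaining parameter ranges

The priors of Ref. [14] allow both signs of $\alpha$ and values of $\beta$ outside $(0,1)$. The cases $\alpha=0$, $\beta=0$ and $\beta=1$ are GR, possibly with a cosmological constant. Each of the other cases has a defect.

- If $\alpha(1-\beta)<0$, then $V<0$, and (4.2) gives $\phi'<\Omega_{\rm m}-1$. By (5.29), $G_{\rm eff}$ is negative or singular whenever $\Omega_{\rm m}\le1/2$, whatever the initial conditions.
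- If $\alpha>0$ and $\beta<0$, then $F_{BB}<0$, which violates the no-tachyon condition.
- If $\alpha<0$ and $\beta>1$, there is no regular solution. Here $V>0$, so $\phi'>-1$ and $\phi(N)\le\phi(0)+|N|$ for $N<0$. A bounded $\ln\Omega$ would give a sequence $N_k\to-\infty$ with $(\ln\Omega)'=3-B/h\to0$. Along it, $\phi=|\alpha|\beta B^{\beta-1}$ would grow exponentially in $|N_k|$, a contradiction.

The three-parameter family of Section 5.2 therefore contains every non-GR solution of the model that is regular, satisfies the no-tachyon condition, and has attractive gravity at the observed $\Omega_{\rm m0}$.

## 6 Conclusion

We have shown that a standard early Universe selects exactly one solution of the power-law $f(T,B)$ model for each $\alpha>0$, $0<\beta<1$ and given matter content. The slope $\eta$, a free parameter in Ref. [14], becomes a prediction. The model then has one parameter more than $\Lambda$CDM instead of two, which halves its BIC penalty. Whether the BIC favors it depends on a new fit of the regular family, for which (5.9) supplies initial data and (5.22) a small-$\beta$ approximation.

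The selected solution begins as quintessence, with $\omega_{\rm DE}=-1+\beta$ in the matter era, and ends in de Sitter space. For dust and $\beta\le1/3$, it remains non-phantom at least until $\Omega_{\rm m}=1/(2-\beta)$. A confirmed phantom phase in that epoch would rule it out. Its linear perturbations are given exactly by (5.28), with $G_{\rm eff}<G$ in the same epoch, so growth data can test the model without additional model parameters.

These results have three limits. First, the absence of a crossing between $\Omega_{\rm m}=1/(2-\beta)$ and the present is proved only for sufficiently small $\beta$, and not specifically at $\beta\simeq0.16$. Damped future crossings, like those of $f(R)$ gravity [19], are not excluded. Second, uniqueness concerns the limit $a\to0$, and a nearby irregular solution can follow the regular one over a finite range of redshift. Third, the scalar oscillation present in the background has no counterpart in (5.28). Similar missing modes occur in other modified teleparallel theories and may signal strong coupling [20, 21], so the validity of linear perturbation theory requires separate study.
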